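\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmarginratio={1:1}]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[An isoperimetric inequality for shear cracks]{An isoperimetric inequality for flat elastic cracks under shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a flat crack of arbitrary shape in an infinite isotropic elastic solid. For every Poisson's ratio in $(-1,1/2)$ we prove that, among cracks of given area, the disc is the unique maximiser of the trace and of the Hilbert--Schmidt norm of the shear compliance matrix. The inequality holds with a remainder of optimal order. For a fixed direction of shear the disc is in general not optimal, and we enclose the best constant between two explicit integrals.
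\end{abstract}

\maketitle

\section{Introduction}
This article deals with a flat crack in a homogeneous isotropic elastic solid which is uniformly stressed at infinity. We ask which shape releases the most energy when the area of the crack is prescribed. The released energy is a quadratic form in the traction on the plane of the crack. Its matrix, the compliance, consists of a number for the normal traction and a $2\times2$ block for the shear traction. These quantities govern the effective moduli of cracked solids \cite{BO} and the relation between stress drop and seismic moment of a fault \cite{KA}. They are known explicitly for ellipses \cite{Eshelby}, whereas for irregular shapes one relies on approximations and estimates, see e.g.\ \cite{SK}.

For a normal load the answer is classical. The problem is scalar, and symmetrisation in the spirit of P\'olya and Szeg\H o \cite{PS} shows that the disc is optimal, cf.\ \cite{GE} and \cite[Lemma 7.17]{LL}. The same argument covers shear if Poisson's ratio $\nu$ vanishes. For $\nu\neq0$ the two components of the slip are coupled and symmetrisation does not apply. One may estimate the system from below by a scalar operator, but this loses a constant factor, which equals $7/6$ for $\nu=1/4$. Moreover, for a fixed direction of shear the disc is not even a critical shape, cf.\ the analysis of nearly circular cracks in \cite{Gao}. To our knowledge no sharp bound for the shear compliance in terms of the area has been proved for $\nu\ne0$.

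We prove such a bound for the whole range $-1<\nu<1/2$, without assuming that the crack is convex, connected or regular. It follows that among randomly oriented flat cracks of given area the circular one releases the most energy on average, whatever the applied stress. For a fixed direction of shear we determine the best constant up to an error $\mathcal O(\nu^4)$. The optimal shape for that problem is not identified here, and curved cracks are not considered.

The proof starts from the Dirichlet-to-Neumann operator on the crack. We write its quadratic form as an average of one-dimensional forms over all straight lines, with a matrix weight that is positive definite exactly for $-1<\nu<1/2$. A sharp estimate on each line then bounds the compliance by the squared chord lengths of the crack. Symmetrisation is applied only to these, and not to the vector-valued slip.

Several ingredients have appeared elsewhere. Estimates by restriction to lines go back at least to Hersch \cite{Hersch}. For nonlocal forms they were used by Loss and Sloane \cite{LS}, and directional fractional energies are the basis of the affine inequalities of Haddad and Ludwig \cite{HL}. The positive matrix kernel is familiar from dislocation models, see \cite{CGM}. The extremal property of the disc for the chord integral is due to Blaschke and Carleman \cite{Blaschke,Carleman}, and we use its quantitative form by Frank and Lieb \cite{FL}. Chords have recently also been used to measure the deviation of an elastic inclusion from an ellipsoid \cite{Mortazavi}.

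\section{Statement of the problem}
\subsection{The compliance matrix}
Let $\mu>0$ be the shear modulus, let $\nu\in(-1,1/2)$ and put $\lambda:=2\mu\nu/(1-2\nu)$. Let $\Omega\subseteq\RR^2$ be a bounded measurable set with $|\Omega|>0$. The crack is $\Omega\times\{0\}$. We consider displacements $u$ whose restrictions to the half-spaces $\RR^3_\pm:=\{\pm x_3>0\}$ belong to the homogeneous Sobolev spaces $\dot H^1(\RR^3_\pm;\RR^3)$. Their energy form is
$$ a[u]:=\int_{\RR^3_+\cup\RR^3_-} 2\mu\,\bigl|\tfrac12(\nabla u+\nabla u^T)\bigr|^2+\lambda(\operatorname{div}u)^2 \dd x . $$
The jump $[u]$ is the upper trace on $\{x_3=0\}$ minus the lower one. It is required to lie in
$$ V(\Omega):=\{b\in H^{1/2}(\RR^2;\RR^3): b=0 \text{ a.e.\ outside }\Omega\}. $$
If $\Omega$ is a Lipschitz domain, then $V(\Omega)$ is the closure of $C_c^\infty(\Omega;\RR^3)$. For a general open set it contains this closure, so our upper bounds hold for either definition.

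A uniform stress $\sigma$ exerts the traction $t=\sigma e_3$ on the plane of the crack. The energy released by the crack is
\begin{equation}\label{def:G}
 \mathcal G(\Omega,\sigma):=\sup\Bigl\{t\cdot\int_\Omega[u]\dd x-\frac12\,a[u]\;:\;[u]\in V(\Omega)\Bigr\}=:\frac12\,t\cdot C(\Omega)t .
\end{equation}
The symmetric matrix $C(\Omega)\ge0$ is the compliance. The maximiser in \eqref{def:G} satisfies $\int_\Omega[u]\dd x=C(\Omega)t$. By Lemma \ref{lemma:DtN} below we have
$$ C(\Omega)=C_\parallel(\Omega)\oplus C_\perp(\Omega), $$
where the $2\times2$ matrix $C_\parallel$ is the shear compliance and the number $C_\perp$ is the normal compliance. We denote the eigenvalues of $C_\parallel(\Omega)$ by $\gamma_1(\Omega)\ge\gamma_2(\Omega)$. The material enters through
\begin{equation}\label{def:const}
 c_\parallel:=\frac{1-\nu}{\mu(2-\nu)},\qquad c_\perp:=\frac{1-\nu}{2\mu},\qquad \kappa:=\frac{3\nu}{2-\nu}\in(-1,1).
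\end{equation}

\subsection{The chord function}
We write $\omega=(\cos\theta,\sin\theta)^T$ and $\omega^\perp=(-\sin\theta,\cos\theta)^T$, and $\av{f}:=\frac1{2\pi}\int_0^{2\pi}f\dd\theta$. Let
$$ \ell(\omega,p):=\bigl|\{s\in\RR: p\,\omega^\perp+s\,\omega\in\Omega\}\bigr|,\qquad A_\Omega(\omega):=\int_\RR\ell(\omega,p)^2\dd p . $$
If $d$ is the diameter of $\Omega$, then $|\Omega|^2/d\le A_\Omega\le d\,|\Omega|$. Finally, we put
\begin{equation}\label{def:K}
 J(\omega):=2\omega\omega^T-I=\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix},\qquad K(\omega):=I+\kappa J(\omega).
\end{equation}
The eigenvalues of $K(\omega)$ are $1\pm\kappa$, so that $K(\omega)$ is positive definite.

\section{The results}
\subsection{A bound in terms of chords}
All our results rest on the following estimate.
\begin{theorem}\label{th:chords}
For every crack $\Omega$ we have
\begin{equation}\label{eq:chords}
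 C_\parallel(\Omega)\le c_\parallel\,\av{K/A_\Omega}^{-1},\qquad C_\perp(\Omega)\le c_\perp\,\av{1/A_\Omega}^{-1},
\end{equation}
the first inequality being understood in the sense of quadratic forms. If $\Omega$ is an ellipse, then both are equalities.
\end{theorem}

\subsection{The isoperimetric inequality}
Let $R:=(|\Omega|/\pi)^{1/2}$ and let $\Omega^*$ be the disc of radius $R$ centred at $0$. Its chord function is the constant $A^*:=16R^3/3$. Hence Theorem \ref{th:chords} returns the classical values
$$ C_\parallel(\Omega^*)=\gamma^* I,\qquad \gamma^*:=\frac{16(1-\nu)}{3\mu(2-\nu)}R^3,\qquad C_\perp(\Omega^*)=\frac{8(1-\nu)}{3\mu}R^3 . $$
We measure the deviation from a disc by the Fraenkel asymmetry
$$ \alpha(\Omega):=\min_{y\in\RR^2}\frac{|\Omega\,\triangle\,(\Omega^*+y)|}{|\Omega|}. $$

\begin{theorem}\label{th:main}
There is an absolute constant $c_0>0$ such that for all $\nu\in(-1,1/2)$ and every crack $\Omega$
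\begin{align}
 \frac{\gamma_1(\Omega)+\gamma_2(\Omega)}2\le\Bigl(\frac{\gamma_1(\Omega)^2+\gamma_2(\Omega)^2}2\Bigr)^{1/2}&\le\bigl(1-c_0\,\alpha(\Omega)^2\bigr)\gamma^*,\label{eq:main_shear}\\
 C_\perp(\Omega)&\le\bigl(1-c_0\,\alpha(\Omega)^2\bigr)C_\perp(\Omega^*).\label{eq:main_normal}
\end{align}
In particular, up to null sets, discs are the only maximisers of $\tr C_\parallel$ and of $\tr C_\parallel^2$ among cracks of given area. The exponent $2$ of $\alpha(\Omega)$ cannot be lowered.
\end{theorem}
Without the remainder, \eqref{eq:main_normal} is the known inequality mentioned in the introduction. A remainder with a larger exponent was obtained in \cite{BCV}.

\begin{corollary}\label{cor:random}
Let $\sigma=PI+S$ with $\tr S=0$, and let $\overline{\mathcal G}(\Omega,\sigma)$ be the mean of $\mathcal G(\Omega,Q^T\sigma Q)$ over $Q\in\mathrm{SO}(3)$. Then
$$ \overline{\mathcal G}(\Omega,\sigma)\le\frac{4(1-\nu)}{3\mu}\Bigl(P^2+\frac{2}{15}\cdot\frac{5-\nu}{2-\nu}\,\tr S^2\Bigr)\Bigl(\frac{|\Omega|}{\pi}\Bigr)^{3/2}. $$
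For $\sigma\neq0$ equality holds if and only if $\Omega$ is a disc up to a null set.
\end{corollary}
Thus, in the approximation of non-interacting, randomly oriented flat cracks of given area, circular cracks give the largest reduction of both the bulk modulus and the shear modulus.

\subsection{A fixed direction of shear}
Let
$$ \Gamma(\nu):=\sup_\Omega\frac{\gamma_1(\Omega)}{\gamma^*}. $$
This is the largest factor by which a crack can exceed the shear compliance of the disc of the same area in a single direction. For $\delta\in\RR$ we put
$$ k(\theta):=1+\kappa\cos2\theta,\qquad h_\delta(\theta):=\bigl(e^{2\delta}\cos^2\theta+e^{-2\delta}\sin^2\theta\bigr)^{1/2}. $$

\begin{theorem}\label{th:fixed}
For all $\delta\in\RR$ we have
\begin{equation}\label{eq:fixed}
 \av{k\,h_\delta}^{-1}\le\Gamma(\nu)\le\bigl\langle (k/h_\delta)^{1/2}\bigr\rangle^{-2},
\end{equation}
where the lower bound is furnished by an ellipse with ratio of axes $e^{2|\delta|}$. Moreover, $1<\Gamma(\nu)\le\pi^2/8$ for $\nu\ne0$, and
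\begin{equation}\label{eq:fixed_asympt}
 \Gamma(\nu)=1+\frac{\kappa^2}{12}+\mathcal O(\kappa^4)\qquad\text{as}\quad\nu\to0 .
\end{equation}
\end{theorem}

\begin{remark}
For $\nu=1/4$ and $\delta=-1/7$ a numerical evaluation of the two integrals in \eqref{eq:fixed} gives $1.015<\Gamma(1/4)<1.017$. In the language of seismology, a flat fault with uniform stress drop $\Delta\sigma$ has the moment $\mu\,|\int_\Omega[u]\dd x|$. Whatever the shape of the fault, this moment exceeds Eshelby's value $\frac{16}{7}\Delta\sigma R^3$ by less than $1.7$ per cent.
\end{remark}

\section{The analysis of the operator on the crack}
\subsection{The Dirichlet-to-Neumann operator}
We first recall the standard reduction to the plane of the crack. The Fourier transform is normalised to be unitary. For $b\in H^{1/2}(\RR^2;\RR^2)$ and $w\in H^{1/2}(\RR^2)$ let
\begin{align*}
 q_\parallel[b]&:=\frac1{4c_\parallel}\int_{\RR^2}|\xi|\,\Bigl(I+\frac\kappa3J(\xi/|\xi|)\Bigr)\hat b(\xi)\cdot\overline{\hat b(\xi)}\dd\xi,\\
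 q_\perp[w]&:=\frac1{4c_\perp}\int_{\RR^2}|\xi|\,|\hat w(\xi)|^2\dd\xi .
\end{align*}

\begin{lemma}\label{lemma:DtN}
The minimum of $a[u]$ over all $u$ with $[u]=(b,w)$ equals $q_\parallel[b]+q_\perp[w]$. Consequently $C=C_\parallel\oplus C_\perp$, and for $t\in\RR^2$
\begin{equation}\label{eq:var}
 t\cdot C_\parallel(\Omega)t=\sup_b\Bigl\{2\,t\cdot\int b\dd x-q_\parallel[b]\Bigr\},\qquad C_\perp(\Omega)=\sup_w\Bigl\{2\int w\dd x-q_\perp[w]\Bigr\},
\end{equation}
where $b$ and $w$ range over the $H^{1/2}$-functions which vanish a.e.\ outside $\Omega$.
\end{lemma}
\begin{proof}
The least value of the energy form on $\RR^3_\pm$ among fields with trace $v_\pm$ is $\int G_\pm^{-1}\hat v_\pm\cdot\overline{\hat v_\pm}\dd\xi$. Here $G_\pm(\xi)$ is the symbol of the Neumann-to-Dirichlet operator of the half-space, given by the solution of Boussinesq and Cerruti, see e.g.\ \cite[Chapter 3]{Johnson}. In the frame $(\xi/|\xi|,\,\xi^\perp/|\xi|,\,e_3)$ it reads
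$$ G_\pm(\xi)=\frac1{\mu|\xi|}\begin{pmatrix}1-\nu&0&\pm\ii\beta\\0&1&0\\ \mp\ii\beta&0&1-\nu\end{pmatrix},\qquad |\beta|=\frac{1-2\nu}2 . $$
The off-diagonal entries of $G_+$ and $G_-$ are opposite because the half-spaces are mirror images of each other.

Under the constraint $v_+-v_-=f$ the sum of the two energies is minimal for $\hat v_\pm=\pm G_\pm(G_++G_-)^{-1}\hat f$. The minimum is the quadratic form in $f$ with the symbol
$$ (G_++G_-)^{-1}=\frac{\mu|\xi|}2\diag\Bigl(\frac1{1-\nu},\,1,\,\frac1{1-\nu}\Bigr). $$
By \eqref{def:const} its diagonal entries are
$$ \frac{|\xi|}{4c_\parallel}\Bigl(1+\frac\kappa3\Bigr),\qquad\frac{|\xi|}{4c_\parallel}\Bigl(1-\frac\kappa3\Bigr),\qquad\frac{|\xi|}{4c_\perp}. $$
This proves the first assertion. The second follows from \eqref{def:G}.
\end{proof}

\subsection{The decomposition into lines}
For a scalar or vector-valued function $f\in H^{1/2}(\RR)$ let
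$$ \mathcal E[f]:=\int_\RR|\eta|\,|\hat f(\eta)|^2\dd\eta . $$
For a function $b$ on $\RR^2$ we denote its restrictions to lines by $b_{\omega,p}(s):=b(p\,\omega^\perp+s\,\omega)$.

\begin{lemma}\label{lemma:lines}
For $b\in H^{1/2}(\RR^2;\RR^2)$ and $w\in H^{1/2}(\RR^2)$ we have
\begin{align}
 q_\parallel[b]&=\frac\pi{8c_\parallel}\Bigl\langle\int_\RR\mathcal E\bigl[K(\omega)^{1/2}b_{\omega,p}\bigr]\dd p\Bigr\rangle,\label{eq:lines_shear}\\
 q_\perp[w]&=\frac\pi{8c_\perp}\Bigl\langle\int_\RR\mathcal E[w_{\omega,p}]\dd p\Bigr\rangle .\label{eq:lines_normal}
\end{align}
\end{lemma}
\begin{proof}
Fix $\omega$. Plancherel's theorem in the variable $p$ gives
$$ \int_\RR\mathcal E\bigl[K(\omega)^{1/2}b_{\omega,p}\bigr]\dd p=\int_{\RR^2}|\xi\cdot\omega|\,K(\omega)\hat b(\xi)\cdot\overline{\hat b(\xi)}\dd\xi . $$
In particular, $b_{\omega,p}\in H^{1/2}(\RR;\RR^2)$ for a.e.\ $p$. We have
$$ \av{|\cos\theta|}=\frac2\pi,\qquad\av{|\cos\theta|\cos2\theta}=\frac2{3\pi},\qquad\av{|\cos\theta|\sin2\theta}=0 . $$
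Rotating $\xi$ onto the first axis and using \eqref{def:K}, we obtain
$$ \bigl\langle|\xi\cdot\omega|\,K(\omega)\bigr\rangle=\frac2\pi\,|\xi|\Bigl(I+\frac\kappa3J(\xi/|\xi|)\Bigr). $$
Averaging over $\omega$ now yields \eqref{eq:lines_shear}. The same calculation with $1$ in place of $K$ gives \eqref{eq:lines_normal}.
\end{proof}

\subsection{The estimate on a single line}
\begin{lemma}\label{lemma:1D}
Let $f\in H^{1/2}(\RR;\RR^n)$ vanish a.e.\ outside a set of measure $\ell<\infty$. Then
\begin{equation}\label{eq:1D}
 \Bigl|\int_\RR f\dd s\Bigr|^2\le\frac{\pi\ell^2}8\,\mathcal E[f].
\end{equation}
Equality holds if $f(s)=v\,\bigl((s-s_1)(s_2-s)\bigr)_+^{1/2}$ with $v\in\RR^n$ and $s_2-s_1=\ell$.
\end{lemma}
\begin{proof}
We may assume that $\ell>0$. Replacing $f$ by its component in the direction of $\int f\dd s$, we may also assume that $n=1$. The symmetric decreasing rearrangement $f^*$ of $|f|$ vanishes outside $[-r,r]$, where $r:=\ell/2$. It satisfies $\int f^*\dd s\ge|\int f\dd s|$ and $\mathcal E[f^*]\le\mathcal E[f]$, see \cite[Lemma 7.17]{LL}.

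Let $g(s):=(r^2-s^2)_+^{1/2}$. Its harmonic extension to the upper half-plane is the real part of $\sqrt{r^2-z^2}+\ii z$, and therefore
$$ \Bigl(-\frac{\mathrm d^2}{\mathrm ds^2}\Bigr)^{1/2}g(s)=\begin{cases}1,&|s|<r,\\ 1-|s|\,(s^2-r^2)^{-1/2},&|s|>r.\end{cases} $$
This function lies in $L^{3/2}(\RR)$, and $H^{1/2}(\RR)\subseteq L^3(\RR)$. Hence the bilinear form of $\mathcal E$ satisfies $\mathcal E[\varphi,g]=\int\varphi\dd s$ for every $\varphi\in H^{1/2}(\RR)$ which vanishes outside $[-r,r]$. In particular,
$$ \mathcal E[g]=\int_\RR g\dd s=\frac{\pi\ell^2}8 . $$
This proves the assertion on equality. The Cauchy--Schwarz inequality $\mathcal E[f^*,g]^2\le\mathcal E[g]\,\mathcal E[f^*]$ gives \eqref{eq:1D}.
\end{proof}

\section{Proof of the main results}
\subsection{The proof of Theorem \ref{th:chords}}
Let $b\in H^{1/2}(\RR^2;\RR^2)$ vanish a.e.\ outside $\Omega$ and put $m:=\int b\dd x$. Fix $\omega$. For a.e.\ $p$ the function $b_{\omega,p}$ vanishes a.e.\ outside a set of measure $\ell(\omega,p)$. By Lemma \ref{lemma:1D} and the Cauchy--Schwarz inequality,
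\begin{equation}\label{eq:chain}
\begin{aligned}
 \bigl|K(\omega)^{1/2}m\bigr|&\le\int_\RR\Bigl|\int_\RR K(\omega)^{1/2}b_{\omega,p}\dd s\Bigr|\dd p\\
 &\le\Bigl(\frac\pi8\Bigr)^{1/2}\int_\RR\ell(\omega,p)\,\mathcal E\bigl[K(\omega)^{1/2}b_{\omega,p}\bigr]^{1/2}\dd p\\
 &\le\Bigl(\frac\pi8\,A_\Omega(\omega)\int_\RR\mathcal E\bigl[K(\omega)^{1/2}b_{\omega,p}\bigr]\dd p\Bigr)^{1/2}.
\end{aligned}
\end{equation}
We square, divide by $A_\Omega(\omega)$ and average over $\omega$. Lemma \ref{lemma:lines} gives
\begin{equation}\label{eq:lower_q}
 m\cdot Nm\le c_\parallel\,q_\parallel[b],\qquad N:=\av{K/A_\Omega}>0 .
\end{equation}
Consequently
$$ 2\,t\cdot m-q_\parallel[b]\le2\,t\cdot m-c_\parallel^{-1}m\cdot Nm\le c_\parallel\,t\cdot N^{-1}t . $$
In view of \eqref{eq:var} this is the first inequality in \eqref{eq:chords}.

Now let $\Omega=\{x:|Lx|<R\}$ be an ellipse, where $L$ is an invertible matrix. For $v\in\RR^2$ we choose
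$$ b(x):=v\,\bigl(R^2-|Lx|^2\bigr)_+^{1/2}. $$
This function belongs to $H^{1/2}(\RR^2;\RR^2)$. On a line which meets $\Omega$ in the interval $(s_1,s_2)$ we have
$$ b_{\omega,p}(s)=|L\omega|\,v\,\bigl((s-s_1)(s_2-s)\bigr)_+^{1/2}. $$
Thus the vectors $\int b_{\omega,p}\dd s$ all point in the direction of $v$, and equality holds in Lemma \ref{lemma:1D}. Moreover,
$$ \mathcal E\bigl[K(\omega)^{1/2}b_{\omega,p}\bigr]=\frac\pi8\,|L\omega|^2\,\bigl|K(\omega)^{1/2}v\bigr|^2\,\ell(\omega,p)^2 $$
is, for fixed $\omega$, proportional to $\ell(\omega,p)^2$. Hence all three steps in \eqref{eq:chain} are equalities, and so is \eqref{eq:lower_q}. Choosing $v$ such that $m=c_\parallel N^{-1}t$, we obtain $C_\parallel(\Omega)=c_\parallel N^{-1}$.

The assertions on $C_\perp$ follow in the same way with $1$ in place of $K$. \qed

\subsection{Two lemmas on the chord function}
Let
$$ \mathcal I(\Omega):=\iint_{\Omega\times\Omega}\frac{\mathrm dx\dd y}{|x-y|}. $$
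We use the quantitative form of Riesz's rearrangement inequality for the kernel $|x|^{-1}$ in the plane, due to Frank and Lieb \cite{FL}. It states that there is an absolute constant $c_0>0$ such that every measurable set of finite positive measure satisfies
\begin{equation}\label{eq:Riesz}
 \mathcal I(\Omega)\le\bigl(1-c_0\,\alpha(\Omega)^2\bigr)\,\mathcal I(\Omega^*).
\end{equation}

\begin{lemma}\label{lemma:Riesz}
The following assertions hold true:
\begin{enumerate}
 \item We have $\av{A_\Omega}\le(1-c_0\,\alpha(\Omega)^2)A^*$.
 \item For all $\delta\in\RR$ we have $\av{A_\Omega/h_\delta}\le A^*$.
 \item Let $L_\delta:=\diag(e^\delta,e^{-\delta})$. The ellipse $E_\delta:=\{x:|L_\delta x|<R\}$ has area $\pi R^2$, and $A_{E_\delta}=A^*/h_\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\det L_\delta=1$ and $h_\delta=|L_\delta\omega|$. By Fubini's theorem,
\begin{equation}\label{eq:A_alt}
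 A_\Omega(\omega)=\int_\Omega\int_\RR\chi_\Omega(x+s\omega)\dd s\dd x .
\end{equation}
Polar coordinates centred at $x$ give
$$ \mathcal I(L_\delta\Omega)=\iint_{\Omega\times\Omega}\frac{\mathrm dx\dd y}{|L_\delta(x-y)|}=\pi\,\av{A_\Omega/h_\delta}. $$
In particular, $\mathcal I(\Omega)=\pi\av{A_\Omega}$ and $\mathcal I(\Omega^*)=\pi A^*$. Assertions (1) and (2) follow from \eqref{eq:Riesz}, applied to $\Omega$ and to $L_\delta\Omega$ respectively. For (3) we substitute $x\mapsto L_\delta x$ and $s\mapsto h_\delta s$ in \eqref{eq:A_alt}.
\end{proof}

The next lemma replaces, for the matrix weight $K$, the inequality between the harmonic and the arithmetic mean.

\begin{lemma}\label{lemma:matrix}
Let $A$ be a measurable function on the circle which is bounded above and below by positive constants, and let $N:=\av{K/A}$. Then
$$ \tfrac12\tr N^{-2}\le\av{A}^2 . $$
\end{lemma}
\begin{proof}
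Put $M:=\av{1/A}$. A rotation of the plane changes neither side of the inequality, so we may assume that
$$ \av{e^{2\ii\theta}/A}=M\tau\qquad\text{with}\quad0\le\tau<1 . $$
Then $N=M\diag(1+\kappa\tau,\,1-\kappa\tau)$. Since $|\kappa|<1$, we have
\begin{equation}\label{eq:trN}
 \frac12\tr N^{-2}=\frac{1+\kappa^2\tau^2}{M^2(1-\kappa^2\tau^2)^2}\le\frac{1+\tau^2}{M^2(1-\tau^2)^2}.
\end{equation}
Let $g:=|1-\tau e^{2\ii\theta}|$. Then $g^2=1+\tau^2-2\tau\cos2\theta$, and thus $\av{g^2/A}=M(1-\tau^2)$. The Cauchy--Schwarz inequality yields
$$ \av g^2\le\av A\,M(1-\tau^2). $$
On the other hand, Parseval's identity for the function $(1-\tau e^{2\ii\theta})^{1/2}$ gives
$$ \av g=\sum_{n=0}^\infty\binom{1/2}{n}^2\tau^{2n}\ge1+\frac{\tau^2}4 . $$
Hence
$$ \av A^2M^2(1-\tau^2)^2\ge\Bigl(1+\frac{\tau^2}4\Bigr)^4\ge1+\tau^2 . $$
Together with \eqref{eq:trN} this proves the lemma.
\end{proof}

\subsection{The proof of Theorem \ref{th:main} and Corollary \ref{cor:random}}
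Let $N=\av{K/A_\Omega}$. By Theorem \ref{th:chords} and the min-max principle, the eigenvalues of $C_\parallel(\Omega)\ge0$ do not exceed the corresponding eigenvalues of $c_\parallel N^{-1}$. Lemma \ref{lemma:matrix} and Lemma \ref{lemma:Riesz} (1) imply
$$ \Bigl(\frac{\gamma_1^2+\gamma_2^2}2\Bigr)^{1/2}\le c_\parallel\Bigl(\frac12\tr N^{-2}\Bigr)^{1/2}\le c_\parallel\av{A_\Omega}\le\bigl(1-c_0\,\alpha(\Omega)^2\bigr)c_\parallel A^* . $$
As $c_\parallel A^*=\gamma^*$, this proves \eqref{eq:main_shear}. Inequality \eqref{eq:main_normal} follows from $\av{1/A_\Omega}^{-1}\le\av{A_\Omega}$.

It remains to show that the exponent is optimal. Theorem \ref{th:chords} and Lemma \ref{lemma:Riesz} (3) give
\begin{equation}\label{eq:ellipse}
 C_\parallel(E_\delta)=\gamma^*\av{Kh_\delta}^{-1},\qquad C_\perp(E_\delta)=C_\perp(\Omega^*)\av{h_\delta}^{-1}.
\end{equation}
The matrix $\av{Kh_\delta}$ is diagonal, and its first entry is $\av{kh_\delta}$. Since
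\begin{equation}\label{eq:h_exp}
 h_\delta=1+\delta\cos2\theta+\delta^2\bigl(1-\tfrac12\cos^22\theta\bigr)+\mathcal O(\delta^3),
\end{equation}
its diagonal entries are $1\pm\kappa\delta/2+\mathcal O(\delta^2)$, and $\av{h_\delta}=1+\mathcal O(\delta^2)$. Therefore the left-hand sides of \eqref{eq:main_shear} and \eqref{eq:main_normal} differ from their values for the disc by $\mathcal O(\delta^2)$, whereas $\alpha(E_\delta)$ is of exact order $|\delta|$. This completes the proof of Theorem \ref{th:main}.

For the corollary put $n:=Qe_3$, which is uniformly distributed on the unit sphere. The normal traction is $n\cdot\sigma n$, and the shear traction has squared length $|\sigma n|^2-(n\cdot\sigma n)^2$. For fixed $n$ its direction is uniformly distributed in the plane of the crack. The spherical means of $(n\cdot\sigma n)^2$ and $|\sigma n|^2$ are $P^2+\frac2{15}\tr S^2$ and $P^2+\frac13\tr S^2$ respectively. Hence
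$$ \overline{\mathcal G}(\Omega,\sigma)=\frac12\Bigl(P^2+\frac2{15}\tr S^2\Bigr)C_\perp(\Omega)+\frac1{20}\,\tr S^2\cdot\tr C_\parallel(\Omega). $$
The inequality and the case of equality now follow from Theorem \ref{th:main} and the values for the disc. \qed

\subsection{The proof of Theorem \ref{th:fixed}}
The lower bound in \eqref{eq:fixed} follows from \eqref{eq:ellipse}. For the upper bound we rotate $\Omega$ so that $e_1$ is an eigenvector for the smallest eigenvalue of $N=\av{K/A_\Omega}$. This does not change $\gamma_1(\Omega)$. The eigenvalue in question is then $\av{k/A_\Omega}$, and Theorem \ref{th:chords} gives
$$ \gamma_1(\Omega)\le c_\parallel\av{k/A_\Omega}^{-1}. $$
By the Cauchy--Schwarz inequality and Lemma \ref{lemma:Riesz} (2),
$$ \bigl\langle(k/h_\delta)^{1/2}\bigr\rangle^2\le\av{k/A_\Omega}\,\av{A_\Omega/h_\delta}\le A^*\av{k/A_\Omega}. $$
Combining these two estimates we obtain \eqref{eq:fixed}.

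The mean $\av{k^{1/2}}$ is an even concave function of $\kappa\in[-1,1]$. It is therefore not smaller than its value $2\sqrt2/\pi$ at $\kappa=1$, and the choice $\delta=0$ gives $\Gamma(\nu)\le\pi^2/8$. From \eqref{eq:h_exp} we have, uniformly in $\kappa$,
\begin{equation}\label{eq:kh_exp}
 \av{kh_\delta}=1+\frac{\kappa\delta}2+\frac{3\delta^2}4+\mathcal O(\delta^3).
\end{equation}
If $\kappa\ne0$, this is smaller than $1$ for small $\delta$ with $\kappa\delta<0$. Hence $\Gamma(\nu)>1$.

Finally, let $\delta=-\kappa/3$. The substitution $\theta\mapsto\theta+\pi/2$ shows that $\av{kh_\delta}$ is then an even analytic function of $\kappa$. Thus \eqref{eq:kh_exp} gives
$$ \av{kh_\delta}=1-\frac{\kappa^2}{12}+\mathcal O(\kappa^4). $$
Since $|E_\delta|=\pi R^2$, we have $\av{h_\delta^{-2}}=1$. Therefore the difference
$$ \av{kh_\delta}-\bigl\langle(k/h_\delta)^{1/2}\bigr\rangle^2 $$
is the variance of $(kh_\delta^3)^{1/2}$ with respect to the probability measure $h_\delta^{-2}\dd\theta/2\pi$. By \eqref{eq:h_exp} and our choice of $\delta$ we have $kh_\delta^3=1+\mathcal O(\kappa^2)$ uniformly in $\theta$, so this variance is $\mathcal O(\kappa^4)$. Hence both bounds in \eqref{eq:fixed} equal $1+\kappa^2/12+\mathcal O(\kappa^4)$, which proves \eqref{eq:fixed_asympt}. \qed

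\end{document}
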